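\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diag}{diag}

\title{Fenichel's Theorem for fast-slow PDEs:\\ existence, non-existence, and the approach to a fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

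\begin{document}
\maketitle

\begin{abstract}
We consider fast-slow systems of two reaction-diffusion equations on an interval, with diffusion in both variables. We ask whether an attracting critical manifold perturbs to an invariant graph over an open set of the whole, infinite-dimensional, slow space. Near a spatially homogeneous point, the answer depends on a sign. If the normal contraction rate increases along the reduced flow, then for every small $\eps$ there is such a graph. It is uniformly Lipschitz, $\cO(\eps)$-close to the critical manifold, and attracting on the fast scale. If the rate decreases, as it does before a fold, then generically there is no uniformly Lipschitz invariant graph. For the fold normal form, we also determine the scaling law of the double singular limit. The least slope of a Galerkin manifold with highest mode $N$ that reaches the fold is $\exp\big((\frac1{12}+o(1))\eps^2N^6\big)$ for $\eps^{-1/3}|\log\eps|^{1/6}\ll N\le\frac12\eps^{-1/2}$. For fixed $\eps$, suitable Galerkin manifolds nevertheless converge as $N\to\infty$.
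\end{abstract}

\noindent{\it Keywords}: geometric singular perturbation theory, slow manifolds, reaction-diffusion equations, fold singularities, Galerkin discretisation

\medskip
\noindent{\it Mathematics Subject Classification numbers}: 35B25, 35K57, 37D10, 37L25, 34E15

\section{Introduction}

The geometric theory of fast-slow ordinary differential equations
\[
\eps\dot u=f(u,v),\qquad \dot v=g(u,v)
\]
rests on Fenichel's Theorem \cite{Fen}. A compact, attracting, normally hyperbolic piece $u=h_0(v)$ of the critical manifold $\{f=0\}$ perturbs to a locally invariant graph $u=h_\eps(v)$ over the same slow variables. That graph is smooth uniformly in $\eps$, lies at distance $\cO(\eps)$ from the critical manifold, and attracts at a rate of order $1/\eps$. It can be followed into a fold by blow-up \cite{KS}.

We study the corresponding statement for the partial differential equation (PDE)
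\begin{equation}\label{pde}
\eps u_\tau=u_{xx}+f(u,v),\qquad v_\tau=v_{xx}+g(u,v)\qquad\text{for }x\in(0,\pi),
\end{equation}
with zero Neumann boundary conditions and smooth $f,g:\R^2\to\R$. The $k$-th mode of $v$ decays at rate $k^2$. Hence, all but finitely many ``slow'' modes contract more strongly than the leading fast one, and the critical manifold is not normally hyperbolic for any $\eps>0$.

The persistence theory of Bates, Lu, and Zeng \cite{BLZ} therefore does not cover \eqref{pde}. Hummel and Kuehn \cite{HK} overcame the difficulty by treating the high modes of $v$ as fast variables. For \eqref{pde}, their slow manifolds are graphs over $\cO(\eps^{-1/2})$ modes. That splitting also underlies later work on fast reactions and thin domains \cite{KSu1,KSu2}, while in \cite{KSu3} the equation is modified to create a spectral gap. Graphs over the whole slow space are known when the slow operator generates a group \cite{HK} and for a linear system \cite{KLS}. A second approach is to construct Fenichel manifolds for Galerkin truncations \cite{EK,EHK}. As is explained in \cite{EHK} with an explicit example, it is unclear what becomes of these \emph{Galerkin manifolds} when the number of modes tends to infinity at fixed $\eps$.

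Engel, Hummel, Kuehn, Popovi\'c, Ptashnyk, and Zacharis \cite{EHKPPZ} continued Galerkin manifolds past a fold for each fixed truncation. They left open the scaling law of the double limit near the fold. They also proposed two alternatives \cite[Section~6]{EHKPPZ}: either a limiting slow manifold exists uniformly in $\eps$, or the Galerkin manifolds must diverge already for fixed $\eps$.

These questions turn out to depend on a quantity that plays no role in finite dimensions. Let $c(\tau)=-f_u>0$ be the normal contraction rate along a homogeneous slow orbit. Formally, the slope $\phi$ of the mean of $u$ with respect to the $k$-th mode of $v$ obeys
\[
\eps\phi'=\big(\eps k^2-c(\tau)\big)\phi+b(\tau),
\]
with a coupling term $b$. Unless $c$ is constant, the coefficient changes sign for some $k$, however small $\eps$ is. If $c$ increases, one can integrate away from the turning point in both directions, at the cost of a factor $\eps^{-1/2}$. If $c$ decreases, all solutions are exponentially large at one end, unless a Gaussian average of $b$ vanishes. We make both halves of this observation rigorous for the nonlinear problem. In outline, our results are the following.
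\begin{itemize}
\item If $c'>0$, then \eqref{pde} has a slow manifold in the sense of Fenichel over an $\eps$-independent ball of the whole slow space (Theorem~\ref{A}).
\item If $c'<0$ and a non-degeneracy condition holds, then no such manifold exists for any small $\eps$. The same is true of every Galerkin truncation with $\eps N^2\ge c$ (Theorem~\ref{B}).
\item For the fold normal form, Galerkin manifolds can reach the fold with polynomially bounded slope if and only if $N=\cO(\eps^{-1/3}|\log\eps|^{1/6})$. They can be chosen to converge for fixed $\eps$, but the slope of the limit is necessarily exponentially large in $1/\eps$ (Theorem~\ref{C}).
\end{itemize}

Several classical ideas enter the proofs. The sign condition and the identity \eqref{comm} come from the theory of local solvability \cite{Hor,NT}. Treating contraction rates one at a time, with cut-offs that limit the influence of the past, goes back to Hartman \cite{Har}; see \cite{Lu} for a topological linearisation of parabolic equations. We parametrise the manifold so that the flow on it is linear, as in \cite{CFL}, and invert the parametrisation by Bari's argument for quadratically close bases \cite[Chapter~VI]{GK}.

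\section{Galerkin discretisation and invariant graphs}

We identify functions on $(0,\pi)$ with even $2\pi$-periodic ones. Let $\langle w\rangle$ be the mean of $w$, and normalise the $L^2$ inner product so that $e_0=1$ and $e_j=\sqrt2\cos jx$ are orthonormal. The space $H^s$ has the norm $\|w\|_s^2=\sum_j(1+j^2)^s|\langle w,e_j\rangle|^2$ and open balls $B^s_\varrho(w)$, and $\|\cdot\|=\|\cdot\|_0$. For $s\ge1$ and $0\le p\le s$, elements of $H^s$ are multipliers on $H^p$. We denote by $\hat w_j$ the coefficient of $e^{ijx}$, and set $\|w\|_{\cA}=\sum_j|\hat w_j|$. The projection onto the modes $j\le n$ is $P_n$, with $Q_n=1-P_n$ and $P_\infty=1$.

With $z=(u,v)$, $F=(f,g)$, and $E=\diag(\eps,1)$, the Galerkin discretisation of \eqref{pde} reads
\begin{equation}\label{gal}
Ez_\tau=z_{xx}+P_NF(z),\qquad z=P_Nz .
\end{equation}
The case $N=\infty$ is \eqref{pde} itself; for finite $N$, the truncation level of \cite{EHKPPZ} is $k_0=N+1$. Equation~\eqref{gal} is locally well-posed in $H^s\times H^s$ for $s\ge1$, and its solutions are smooth for positive times \cite{Hen}. The graph $\{(h(v),v):v\in\mathcal V\}$ is called \emph{invariant} if every solution that starts on it stays on it until $v$ first leaves $\mathcal V$.

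\section{Fast-slow analysis}

\subsection{Critical manifold}

Fix $z_*=(u_*,v_*)\in\R^2$ with
\[
f(z_*)=0,\qquad c_*:=-f_u(z_*)>0,\qquad g_*:=g(z_*)\ne0 .
\]
By the implicit function theorem, the critical manifold $\{u_{xx}+f(u,v)=0\}$ is a graph $u=h_0(v)$ near $z_*$ in $H^2\times H^1$. The derivative of $-f_u$ along the reduced flow at $z_*$ is
\begin{equation}\label{kappa}
\kappa:=\frac{g\,(f_{uu}f_v-f_uf_{uv})}{f_u}\bigg|_{z_*}.
\end{equation}
We use Fenichel's Theorem only for the planar kinetics. It gives a locally invariant curve $u=\ell_\eps(v)$ over a fixed neighbourhood of $v_*$, with $\ell_\eps=\ell_0+\cO(\eps)$ in $C^3$ and $f(\ell_0(v),v)=0$. Let $z^0=(u^0,v^0)$ be the homogeneous solution on that curve with $v^0(0)=v_*$. Then,
\begin{equation}\label{rate}
-f_u(z^0)=c_*+\kappa\tau+\cO(\tau^2+\eps),\qquad -\partial_\tau f_u(z^0)=\kappa+\cO(|\tau|+\eps).
\end{equation}

\subsection{Statement of main results}

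\begin{theorem}\label{A}
Let $\kappa>0$, and let $\varrho_0>0$ be sufficiently small. There exist $\varrho,\eps_0,C>0$ such that, for every $\eps\in(0,\eps_0)$, Equation~\eqref{pde} has an invariant graph $h_\eps:B^7_\varrho(v_*)\to B^7_{\varrho_0}(u_*)$ with the following properties.
\begin{enumerate}
\item[(i)] The map $h_\eps$ is $C^1$ into $L^2$, and $\|h_\eps(v)-h_\eps(v')\|\le C\|v-v'\|$.
\item[(ii)] $\|h_\eps(v)-h_0(v)\|_2\le C\eps$.
\item[(iii)] As long as a solution of \eqref{pde} stays in $B^7_{\varrho_0}(u_*)\times B^7_\varrho(v_*)$, it satisfies
\[
\|u(\tau)-h_\eps(v(\tau))\|\le e^{-c_*\tau/(2\eps)}\|u(0)-h_\eps(v(0))\| .
\]
\end{enumerate}
\end{theorem}

For the converse, we assume one of two non-degeneracy conditions:
\begin{enumerate}
\item[(N1)] $\partial_v^nf(z_*)\ne0$ for infinitely many $n$;
\item[(N2)] $f(u,v)=\mathsf P(u)-v$ for a polynomial $\mathsf P$ of degree $d\ge2$, and $g$ is affine.
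\end{enumerate}
Condition (N1) holds for a residual set of $f\in C^\infty$ and does not restrict $g$. Condition (N2) covers the van der Pol and FitzHugh--Nagumo kinetics, as well as the fold normal form.

\begin{theorem}\label{B}
Let $\kappa<0$, assume (N1) or (N2), and let $s\ge1$. There is $\varrho_0>0$ such that, for all $\varrho,L>0$ and $p\in[0,s]$, the following holds for every sufficiently small $\eps$. If $N\in\N\cup\{\infty\}$ and $\eps N^2\ge c_*$, then \eqref{gal} has no invariant graph $h:P_NB^s_\varrho(v_*)\to P_NB^s_{\varrho_0}(u_*)$ with
\[
\|h(v)-h(v')\|_p\le L\|v-v'\|_p\qquad\text{for all }v,v'.
\]
\end{theorem}

\begin{remark}
If $\kappa\neq0$ and (N1) or (N2) holds, then the conclusion of Theorem~\ref{A} is thus true if and only if $\kappa>0$. For $f=u^2-v$, $g=\pm1$, and $u_*<0$, we have $\kappa=\pm1/|u_*|$. The same critical manifold hence persists when the slow flow leads away from the fold, and fails to persist when it leads towards the fold. The failure already occurs at a fixed distance from the fold.
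\end{remark}

Our third result concerns the system of \cite{EHKPPZ} without higher-order terms,
\begin{equation}\label{fold}
\eps u_\tau=u_{xx}+P_Nu^2-v,\qquad v_\tau=v_{xx}-1 .
\end{equation}
We consider a tube that reaches the fold, with the width $\eps^{4/3}$ that is used there for the initial data:
\[
\cT=\big\{v\in P_NL^2:\ 0\le\langle v\rangle\le\tfrac14,\ \|v-\langle v\rangle\|\le\eps^{4/3}\big\}.
\]
A \emph{slow graph} is a map $h:\cT\to P_NL^2$ with invariant graph and $-1\le h(v)\le0$ pointwise. Its \emph{slope} is the supremum of $\|h(v)-h(v')\|/\|v-v'\|$ over $v\ne v'$ with $\langle v\rangle=\langle v'\rangle$. Let $\Lambda(\eps,N)$ be the infimum of the slopes of all slow graphs, and set $N_\eps=\lfloor\frac12\eps^{-1/2}\rfloor$.

\begin{theorem}\label{C}
For every $\eta>0$, there is $C>0$ such that the following holds for all sufficiently small $\eps$.
\begin{enumerate}
\item[(i)] For all $N\in\N$, $\ \Lambda(\eps,N)\le\eps^{-C}\exp(\eps^2N^6/12)$.
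\item[(ii)] For $\eps^{-1/3}\le N\le\infty$, $\ \Lambda(\eps,N)\ge\eps^{C}\exp\big((\tfrac1{12}-\eta)\,\eps^2\min\{N,N_\eps\}^6\big)$.
\item[(iii)] For fixed $\eps$, there are slow graphs $h_N$, $N\in\N\cup\{\infty\}$, whose slopes are bounded independently of $N$, and $h_N(P_Nv)\to h_\infty(v)$ in $L^\infty$ for every $v$ in the domain of $h_\infty$.
\end{enumerate}
\end{theorem}

\section{Construction of the slow manifold}\label{sec:A}

In this section, $\kappa>0$ and $r=23/4$. We choose small constants $\eta$, $T$, $\delta$, and $\eps_0$, in that order. Constants $C_0$ depend only on $F$ and $z_*$, while constants $C$ may also depend on $\eta$ and $T$. Neither depends on $k$, $\delta$, or $\eps$. We set $I=[-2T,2T]$, $I'=[-3T,3T]$, and $\cC^n=C^n(I;H^1)$, and write $|\cdot|_q$ for the norm of $L^q(\R;L^2)$.

A mode $k\ge1$ is \emph{low} if $\eps k^2\le c_*/2$, and \emph{high} otherwise. Put
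\[
(\kappa_k,\lambda_k)=\begin{cases}(0,1)&\text{for low }k,\\ (\kappa,\eps^{-3/4})&\text{for high }k,\end{cases}
\qquad \gamma_k=\frac1k+\frac{\lambda_k}{k^2}.
\]
Since high modes have $1/k\le C_0\sqrt\eps$, we have $\sum_k\gamma_k^2\le C_0$.

We build the manifold by adding one slow mode at a time. The increment for mode $k$ is a multiple of $e^{-k^2\tau}\Phi$, where $\Phi=(\phi,\chi)$ solves a linear system
\begin{equation}\label{lin}
E\Phi_\tau=\Phi_{xx}+k^2E\Phi+\big(B-\diag(c_*+\kappa_k\tau,0)\big)\Phi,\qquad\tau\in\R .
\end{equation}
Let $\cB$ be the Banach space of complex $2\times2$ matrices $B=(b_{ij})$ with entries in $C_b(\R;H^1)$ such that $b_{12}$, $b_{21}$, and $b_{22}$ vanish outside $I'$. Fix a large constant $M$, depending only on $F$ and $z_*$. We call $B$ \emph{admissible} if it is real, lies in $C^1(\R;H^1)$, vanishes outside $I$, and satisfies
\[
\sup_\tau\|B\|_r\le M,\qquad \|B\|_{\cC^1}\le M/T,\qquad |b_{11}|\le c_*/4,\qquad |\partial_\tau b_{11}|\le\kappa/2\ \text{ if $k$ is high}.
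\]
Admissible matrices form a convex set. Let $\mathcal U_k$ be its $\eta/k$-neighbourhood in $\cB$.

\subsection{The fast operator}

Write $a=c_*+\kappa_k\tau-b_{11}$, $A=-\partial_x^2-\eps k^2+a$, and $\cL=\eps\partial_\tau+A$, and set $[w]_q=|P_{k/4}w|_q+k^{-2}|w|_q$.

\begin{lemma}\label{fast}
For $B\in\mathcal U_k$, the operator $\cL$ has a right inverse $G$, defined on functions supported in $I'$ and holomorphic in $B$, such that
\begin{align*}
&|Gw|_q\le C_0[w]_q\quad(q=2,\infty)&&\text{for low }k,\\
&|Gw|_2\le C_0\eps^{-1/2}[w]_2,\qquad |Gw|_\infty\le C_0\big(\eps^{-3/4}[w]_2+k^{-2}|w|_\infty\big)&&\text{for high }k.
\end{align*}
It is real for real $B$, and it preserves each Fourier mode if $B$ is independent of $x$. Translating $a$ and $w$ in time translates $Gw$.
\end{lemma}

\begin{proof}
We first find a cruder right inverse $G_1$. If $k$ is low, then $\operatorname{Re}a-\eps k^2\ge c_*/8$, and integration from $\tau=-\infty$ gives $|G_1w|_q\le C_0|w|_q$.

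Let $k$ be high and $B$ admissible, and put $\cL^t=-\eps\partial_\tau+A$. For smooth, compactly supported $\psi$, integration by parts gives
\begin{equation}\label{comm}
|(\mp\eps\partial_\tau+A)\psi|_2^2=\eps^2|\psi_\tau|_2^2+|A\psi|_2^2\pm\eps\int_\R\langle a_\tau\psi,\psi\rangle\,d\tau,
\qquad \frac\kappa2\le a_\tau\le\frac{3\kappa}2 .
\end{equation}
The operator $\cL$ is a bounded perturbation of a direct sum of translates of the annihilation operator $\eps\partial_\tau+\kappa\tau$. Hence, such $\psi$ form a core for $\cL$ and for its adjoint $\cL^t$, and \eqref{comm} shows that $S=(\cL\cL^t)^{1/2}\ge(\kappa\eps/2)^{1/2}$. By polar decomposition,
\[
\mathcal M=\begin{pmatrix}-\sqrt\eps&\cL^t\\ \cL&0\end{pmatrix}
\quad\text{is unitarily equivalent to}\quad
(-\sqrt\eps)|_{\ker\cL}\oplus\begin{pmatrix}-\sqrt\eps&S\\ S&0\end{pmatrix},
\]
so $\mathcal M$ has an inverse of norm at most $C_0\eps^{-1/2}$. Now $\mathcal M$ is affine in $b_{11}$, and $\eta/k\le C_0\eta\sqrt\eps$. By a Neumann series, the inverse exists, is holomorphic, and obeys the same bound on all of $\mathcal U_k$.

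Let $\phi=G_1w$ be the first component of $\mathcal M^{-1}(0,w)$. Then, $\cL\phi=w$ and $|\phi|_2\le C_0\eps^{-1/2}|w|_2$. Replacing $B$ with a nearby admissible matrix changes $\cL\phi$ by at most $C_0|w|_2$. Thus, \eqref{comm} with the lower sign yields $\eps|\phi_\tau|_2\le C_0|w|_2$, and
\[
|\phi|_\infty\le|\phi|_2^{1/2}|\phi_\tau|_2^{1/2}\le C_0\eps^{-3/4}|w|_2 .
\]

For any $k$, let $G_0$ invert $\eps\partial_\tau-\partial_x^2-\eps k^2$ on the range of $Q_{k/4}$ by forward integration. Its kernel has norm at most $\eps^{-1}e^{-k^2t/(17\eps)}$. For $w$ supported in $I'$, it follows that $|(1+|\tau|)G_0Q_{k/4}w|_q\le C_0k^{-2}|w|_q$. The operator
\[
G=G_0Q_{k/4}+G_1\big(P_{k/4}-aG_0Q_{k/4}\big)
\]
satisfies $\cL G=1$ and the stated bounds. The remaining properties hold for $G_0$ and $G_1$ by construction.
\end{proof}

\subsection{Solutions attached to a single slow mode}

Define a right inverse $K$ of $\partial_\tau-\partial_x^2-k^2$ by
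\begin{equation}\label{K}
\langle Kw(\tau),e_j\rangle=\int_{\mp\infty}^\tau e^{(k^2-j^2)(\tau-\sigma)}\langle w(\sigma),e_j\rangle\,d\sigma,
\end{equation}
where the lower limit is $-\infty$ for $j\ge k$ and $+\infty$ for $j<k$.

\begin{lemma}\label{floq}
There is a holomorphic map $\cF_k$ on $\mathcal U_k$ such that $\Phi=(\phi,\chi)=\cF_k(B)$ solves \eqref{lin}. If $B$ is independent of $x$, then $\chi(\tau)$ is a multiple of $e_k$. For admissible $B$ and $B'$, the solution is real, and the following estimates hold on $I$, with $\beta=\langle\chi,e_k\rangle$:
\begin{gather}
\|\phi\|\le C_0\gamma_k,\qquad|\beta-1|\le C_0\sqrt T,\qquad\|\chi-\beta e_k\|\le C_0\min\{\sqrt T,1/k\},\label{F1}\\
\|\Phi\|_n\le Ck^n\ \ (0\le n\le r),\qquad\|\phi\|_7\le C\gamma_kk^7,\qquad
|\langle\chi,e_j\rangle|\le C\frac{\min\{1,(k/j)^r\}}{|j^2-k^2|}\ \ (j\ne0,k),\label{F2}\\
\|D\cF_k(B)\dot B\|\le Ck^2\gamma_k\|\dot B\|_{\cB},\qquad\|D\cF_k(B)\dot B\|_{\cC^0}\le Ck^3\|\dot B\|_{\cB},\label{F3}\\
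\|\cF_k(B)\|_{\cC^1}\le Ck^3,\qquad\|\cF_k(B)-\cF_k(B')\|_{\cC^1}\le Ck^4\|B-B'\|_{\cC^1}.\label{F4}
\end{gather}
\end{lemma}

\begin{proof}
We set $\chi=e_k+Kw$ and $\phi=G(b_{12}\chi)$. Then, \eqref{lin} holds if $w\in L^2(I';L^2)$ solves
\[
w=\mathcal R(e_k+Kw),\qquad \mathcal R=b_{21}Gb_{12}+b_{22}.
\]
From \eqref{K}, we have $|Kw|_\infty\le C_0\sqrt T|w|_2$ and $|P_{k/2}Kw|_q\le C_0k^{-2}|w|_q$. Let $\Delta<\eta/k$ be the distance of $B$ from the admissible set. Only frequencies of $b_{12}$ above $k/4$ contribute to $P_{k/4}b_{12}Q_{k/2}$. Hence, for any function $\chi$,
\[
\|P_{k/4}(b_{12}\chi)\|\le C_0\|P_{k/2}\chi\|+C_0(k^{-2}+\Delta)\|\chi\| .
\]
Lemma~\ref{fast} now shows that $|\mathcal Re_k|_2\le C_0$, and that $\mathcal RK$ has norm at most $C_0(T+\sqrt\eps+\eta)\le\frac12$. There is thus a unique solution $w$. It is holomorphic in $B$, and $|w|_2\le C_0$. We obtain
\begin{equation}\label{sup}
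|\chi-e_k|_\infty\le C_0\sqrt T,\qquad|\phi|_\infty\le C_0\lambda_k(k^{-2}+\Delta).
\end{equation}
For high $k$, the second bound is immediate from Lemma~\ref{fast}. For low $k$, that lemma first gives $|\phi|_\infty+|w|_\infty\le C_0$, and a second application gives the bound.

If $B$ is admissible, then $\Delta=0$, so $w=b_{21}\phi+b_{22}\chi$ satisfies $|w|_\infty\le C_0$. As $|j^2-k^2|\ge k$ for $j\ne k$, we obtain \eqref{F1}.

On modes $j>2k$, both equations in \eqref{lin} are damped at a rate of at least $\frac34j^2$ in their own time scales. Let $J$ be a compact interval in the interior of an interval $J'\subset[-1,1]$. Variation of constants gives
\begin{equation}\label{reg}
\sup_J\|Q_{2k}\Phi\|_{n+\nu}\le Ck^{\nu-2}\sup_{J'}\|\Phi\|_n\qquad\text{for }0\le\nu\le\tfrac32 .
\end{equation}
This holds for $n=0$ on $\mathcal U_k$, and for $0\le n\le r$ if $B$ is admissible. Finitely many applications prove the first bound in \eqref{F2}. One more, with $n=r$ and $\nu=5/4$, proves the second. The third follows from \eqref{K}, $\|w\|\le C_0$, and $\|w\|_r\le Ck^r$.

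By \eqref{sup} and \eqref{reg}, $|\Phi|_\infty\le C_0k\gamma_k$ and $\|\Phi\|_{\cC^0}\le Ck^2$ throughout $\mathcal U_k$. Cauchy's estimates on balls of radius $\eta/k$ give \eqref{F3}, as well as the bound $Ck^4$ for $D^2\cF_k(B)$ with values in $\cC^0$. Finally, the construction commutes with translations, so that
\[
\Phi(\cdot+t)=\cF_k\big(B(\cdot+t)-\diag(\kappa_kt,0)\big)\qquad\text{for small }t.
\]
Hence, $\Phi_\tau=D\cF_k(B)[B_\tau-\diag(\kappa_k,0)]$. Together with the convexity of the admissible set, this proves \eqref{F4}.
\end{proof}

\subsection{Adding the modes}

Fix smooth functions $\theta$, $\omega$, and $\mu$ on $\R$ as follows:
\begin{itemize}
\item $0\le\theta\le1$, $\theta=1$ on $[-T,T]$, $\theta=0$ outside $I$, and $|\theta'|\le2/T$;
\item $\omega(t)=t$ for $|t|\le1$, $\omega(t)=0$ for $|t|\ge2$, and $|\omega(t)|\le|t|$;
\item $\mu(t)=t$ for $t\ge0$, $\mu\ge-1$, and $0\le\mu'\le1$.
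\end{itemize}
We label orbits by real sequences $\alpha=(\alpha_k)_{k\ge1}$. Set $R_k=\delta k^{-7}$ and
\[
\xi_k(\tau)=\alpha_ke^{-k^2\tau},\quad a_k=R_k\,\omega\Big(\frac{\xi_k}{R_k}\Big),\quad
\sigma_k=\frac1{k^2}\log\frac{|\alpha_k|}{R_k},\quad t_k(\tau)=\sigma_k+\frac{\mu\big(k^2(\tau-\sigma_k)\big)}{k^2},
\]
with $t_k(\tau)=\tau$ if $\alpha_k=0$. Thus, $\sigma_k$ is the time at which $\xi_k$ enters $[-R_k,R_k]$. From then on, $a_k=\xi_k$ and $t_k(\tau)=\tau$. Both functions are smooth in $(\tau,\alpha_k)\in I\times\R$, and $\|a_k\|_{C^1}\le Ck^2R_k$. For $\alpha_k\neq0$, we also have
\begin{equation}\label{hart}
|a_k(\tau)|\le2R_k\min\{1,e^{-k^2(\tau-\sigma_k)}\}\le2R_ke^{-l^2(\tau-\sigma_k)}\qquad\text{for }1\le l\le k .
\end{equation}
Starting from $y_0=0$, we define $y_k=y_{k-1}+\theta a_k\Phi_k$ on $\R$, where $\Phi_k=(\phi_k,\chi_k)$ solves
\begin{equation}\label{fix}
\Phi_k=\cF_k(B_k),\qquad
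B_k=\theta\Big\{\int_0^1DF\big(z^0+y_{k-1}\circ t_k+\vartheta a_k\Phi_k\big)\,d\vartheta+\diag(c_*+\kappa_k\tau,0)\Big\}.
\end{equation}
The time change $t_k$ makes $\Phi_k$ independent of the remote past of the lower modes. Unlike a cut-off, it does not increase time derivatives, and so it preserves the sign of $a_\tau$ in \eqref{comm}.

\begin{prop}\label{ind}
Equation~\eqref{fix} can be solved for all $k$ and $\alpha$, with $B_k$ admissible. The sequence $y_k$ converges in $\cC^1$, uniformly in $\alpha$, and
\begin{equation}\label{ybound}
\|y_k\|_{\cC^1}+\sup_\tau\|y_k\|_r\le C\delta .
\end{equation}
Both $y_k$ and $\Phi_k$ are $H^1$-valued $C^1$-functions of $(\tau,\alpha_1,\dots,\alpha_k)$.
\end{prop}

\begin{proof}
Let $\mathcal S_k$ be the closed set of real $\Phi\in\cC^1$ with $\|\Phi\|_{\cC^1}\le Ck^3$ and $\sup_I\|\Phi\|_r\le Ck^r$, where the constants are those of Lemma~\ref{floq}. For $\Phi\in\mathcal S_k$,
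\[
\|a_k\Phi\|_{\cC^1}+\sup_I\|a_k\Phi\|_r\le C(k^5+k^r)R_k\le C\delta k^{-5/4}.
\]
These bounds are summable. Hence, \eqref{ybound} holds with a fixed constant as long as $\Phi_j\in\mathcal S_j$ for $j\le k$.

Suppose that $\Phi_j\in\mathcal S_j$ has been constructed for $j<k$, and insert any $\Phi\in\mathcal S_k$ into the formula for $B_k$. Since $0\le t_k'\le1$, the result differs from $\theta\{DF(z^0)+\diag(c_*+\kappa_k\tau,0)\}$ by at most $C\delta$, both in $\cC^1$ and in $H^r$. By \eqref{rate}, $|b_{11}|\le C_0T+C(\eps+\delta)$, and the same bound holds for $\partial_\tau b_{11}$ if $k$ is high. Thus, $B_k$ is admissible. By Lemma~\ref{floq}, the map $\Phi\mapsto\cF_k(B_k)$ sends $\mathcal S_k$ into itself, with Lipschitz constant $Ck^6R_k\le\frac12$ in $\cC^1$. Its fixed point is $\Phi_k$.

By induction, $y_{k-1}\circ t_k$ is jointly $C^1$ in $(\tau,\alpha)$. The uniform contraction principle shows that $\alpha\mapsto\Phi_k$ is continuous into $\cC^1$. By \eqref{F3}, the implicit function theorem applies to \eqref{fix} in $\cC^0$, and so $\alpha\mapsto\Phi_k$ is $C^1$ into $\cC^0$.
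\end{proof}

Let $y=\lim y_k$. At a fixed time, differentiation with respect to $\xi_l$ is the operator $e^{l^2\tau}\partial_{\alpha_l}$. The next lemma shows that no exponential factor survives.

\begin{lemma}\label{der}
For each $l$, the derivatives $e^{l^2\tau}\partial_{\alpha_l}y_k$ converge uniformly in $H^1$ as $k\to\infty$. If $|\tau|\le T$ and $|\xi_l(\tau)|\le R_l$, then
\[
\|e^{l^2\tau}\partial_{\alpha_l}y-\Phi_l\|\le C\delta\gamma_l .
\]
\end{lemma}

\begin{proof}
Write $\partial=\partial_{\alpha_l}$ and $\Theta_k=\sup_{\tau,\alpha}e^{l^2\tau}\|\partial y_k\|_1$, so that $\Theta_k=0$ for $k<l$. The unknown $\partial\Phi_k$ contributes at most $CR_k\|\partial\Phi_k\|_{\cC^0}\le Ck^3R_k\|\partial B_k\|_{\cB}$ to $\|\partial B_k\|_{\cB}$, and we absorb that term on the left. In estimating $a_k\partial\Phi_k$, we may assume that $\alpha_k\ne0$.

First, let $k=l$. We have $|\partial t_l|\le l^{-2}/|\alpha_l|$ and $|\partial a_l|\le CR_l/|\alpha_l|$. By \eqref{ybound} and \eqref{F2}, it follows that $\|\partial B_l\|_{\cB}\le C\delta l^{-2}/|\alpha_l|$. Since $e^{l^2\tau}|a_l|\le|\alpha_l|$, the estimates in \eqref{F3} give
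\[
e^{l^2\tau}\|a_l\partial\Phi_l\|\le C\delta\gamma_l,\qquad e^{l^2\tau}\|a_l\partial\Phi_l\|_1\le C\delta l .
\]
As $e^{l^2\tau}\partial a_l=\omega'(\xi_l/R_l)$, we obtain $\Theta_l\le Cl$.

Now let $k>l$. Because $t_k\ge\sigma_k-k^{-2}$, we have $\|\partial B_k\|_{\cB}\le C\Theta_{k-1}e^{-l^2\sigma_k}$. By \eqref{hart} and \eqref{F3},
\[
e^{l^2\tau}\|a_k\partial\Phi_k\|_1\le Ck^3R_k\Theta_{k-1}.
\]
Hence, $\Theta_k\le(1+C\delta k^{-4})\Theta_{k-1}$, and $\Theta_k\le Cl$ for all $k$. The terms with $k>l$ therefore sum to at most $C\delta l^{-2}\le C\delta\gamma_l$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

Let $\cD=\{(\tau,\xi):|\tau|\le T,\ |\xi_k|\le R_k\text{ for }k\ge1\}$. We identify $(\tau,\xi)$ with $g_*\tau+\sum\xi_ke_k$, which makes $\cD$ a compact convex subset of $L^2$. With $\alpha_k=e^{k^2\tau}\xi_k$, define
\[
Z(\tau,\xi)=(U,V)(\tau,\xi)=z^0+y=z^0+\sum_{k\ge1}\xi_k\Phi_k\qquad\text{on }\cD.
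\]

\emph{Step 1: $Z$ maps lines of constant $\alpha$ to solutions.} A curve $(\tau,\xi(\tau))$ that starts in $\cD$ stays there until $\tau=T$. Along it, $\theta=1$, $a_k=\xi_k$, and $t_k(\tau)=\tau$. By \eqref{lin} and \eqref{fix}, the increment $w_k=\xi_k\Phi_k$ satisfies
\[
E\partial_\tau w_k=\partial_x^2w_k+F(z^0+y_k)-F(z^0+y_{k-1}).
\]
Summation over $k$ shows that $Z(\tau,\xi(\tau))$ solves \eqref{pde}.

\emph{Step 2: $V$ is bi-Lipschitz.} By Lemma~\ref{der} and \eqref{ybound}, the partial derivatives of $Z$ are continuous on $\cD$, with
\[
\|\partial_{\xi_l}Z-\Phi_l\|\le C\delta\gamma_l,\qquad
\|\partial_\tau Z-\dot z^0\|\le\|y_\tau\|+\sum_ll^2R_l\|\partial_{\xi_l}Z\|\le C\delta .
\]
Let $\beta_l=\langle\chi_l,e_l\rangle$. By \eqref{F1}, the columns of $DU$ are square-summable, so $DU$ is bounded on $L^2$ by $C$. Likewise, $D_\xi V$ differs from $\diag(\beta_l)$ by an operator of Hilbert--Schmidt norm at most $C_0T^{1/4}+C\delta$. Moreover, $|\dot v^0-g_*|\le C_0(T+\eps)$. The mean value formula along segments of $\cD$ holds for each partial sum, and hence for $Z$. Thus, $U$ is Lipschitz, and
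\[
V=v_*+\mathrm{id}+\cN,\qquad\text{with }\|D\cN\|_{L^2\to L^2}\le\tfrac12\text{ on }\cD .
\]

\emph{Step 3: $\cN(\cD)\subset\frac14\cD$.} The mean satisfies $|\langle\cN\rangle|\le C_0T(T+\eps)+C\delta\le|g_*|T/4$. For $j\ge1$,
\[
\langle\cN,e_j\rangle=(\beta_j-1)\xi_j+\cN_j,\qquad\text{where }\cN_j=\sum_{k\ne j}\xi_k\langle\chi_k,e_j\rangle .
\]
The first term is at most $R_j/8$ in modulus. By \eqref{F2},
\begin{equation}\label{off}
|\cN_j|\le C\delta j^{-r-2}\sum_{k\le j/2}k^{r-7}+CR_j\sum_{k>j/2,\,k\ne j}\frac1{|j^2-k^2|}\le CR_jj^{-3/4}.
\end{equation}
For $\alpha=0$, the matrix $B_k$ is independent of $x$, and $\langle\chi_k,e_j\rangle=0$ for $j\neq k$. By \eqref{F3}, that coefficient is at most $C\delta k^2$ for every $\alpha$. Hence, we also have $|\cN_j|\le C\delta^2$. Together, the two bounds give $|\cN_j|\le CR_j\min\{j^{-3/4},\delta j^7\}\le R_j/8$ for all $j$, provided $\delta$ is small.

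\emph{Step 4: the graph.} Let $\varrho=\frac14\min\{\delta,|g_*|T\}$ and $v\in B^7_\varrho(v_*)$. Then, $v-v_*\in\frac14\cD$, and $v-v_*-\cN$ is a contraction of $\cD$ into $\frac12\cD$. So $v=V(\tau,\xi)$ for a unique $(\tau,\xi)\in\cD$, and $|\tau|\le T/2$. We set $h_\eps(v)=U(\tau,\xi)$. By Step~1 and this uniqueness, a solution that starts on the graph stays on it while $v\in B^7_\varrho(v_*)$, and it leaves that ball before $\tau=T$. The graph is therefore invariant.

Since $\beta_j\xi_j=\langle v,e_j\rangle-\cN_j$, the estimate in \eqref{off} gives $\sum j^{14}\xi_j^2\le C\delta^2$. By \eqref{F2},
\[
\|h_\eps(v)-u_*\|_7\le C_0(T+\eps)+C\sum_kk^7|\xi_k|\gamma_k\le C_0(T+\eps)+C\delta<\varrho_0 .
\]

\emph{Step 5: properties (i)--(iii).} The Lipschitz bound follows from Step~2. More precisely,
\[
h_\eps(v')-h_\eps(v)=\overline{DU}\,\big(\overline{DV}\big)^{-1}(v'-v),
\]
where the bars denote averages over the segment between the preimages. As $v'\to v$, these uniformly bounded operators converge strongly on $L^2$ to $Dh_\eps(v):=DU(DV)^{-1}$, which is strongly continuous in $v$. The embedding $H^7\subset L^2$ is compact, so both limits hold in the operator norm from $H^7$ to $L^2$. This proves (i).

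By Step~1 and \eqref{ybound}, $\|U_{xx}+f(U,V)\|\le C\eps$. Subtracting the equation for $h_0(V)$ and using $f_u\le-\frac34c_*$ near $z_*$, we obtain (ii).

Step~1 also gives $\eps Dh_\eps(v)[v_{xx}+g(h_\eps,v)]=\partial_x^2h_\eps+f(h_\eps,v)$. For any solution as in (iii), $w=u-h_\eps(v)$ hence satisfies
\[
\eps w_\tau=w_{xx}+f(u,v)-f(h_\eps,v)-\eps Dh_\eps(v)\big[g(u,v)-g(h_\eps,v)\big].
\]
As $Dh_\eps$ is bounded on $L^2$, we find $\frac\eps2\partial_\tau\|w\|^2\le(-\frac34c_*+C\eps)\|w\|^2$, which proves (iii). \qed

\section{Non-existence of slow manifolds}

Let $\kappa<0$, and suppose that graphs $h$ as in Theorem~\ref{B} exist for arbitrarily small $\eps$. Along the homogeneous orbit, different Fourier modes do not interact. We therefore add a small background of wavenumber $l$, whose $m$-th power couples the slow mode $k=ml$ to the mean of $u$. For large $m$, that coupling decays too slowly to offset the exponential growth at the turning point.

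We may assume that $\varrho\le\varrho_0$. Choose $T$ small, depending on $F$, $s$, $p$, $\varrho$, and $L$; in particular, $z^0$ stays within $\varrho/4$ of $z_*$ on $[-2T,10T]$. Then, fix an integer $m\ge\max\{30,108c_*/(|\kappa|T)\}$ such that $\partial_v^{m+1}f(z_*)\ne0$ in case (N1), and such that $d-1$ divides $m$ in case (N2). Set
\[
l=\Big\lfloor\Big(\frac{c_*}{(m^2+m)\eps}\Big)^{1/2}\Big\rfloor,\qquad k=ml\le N,\qquad\xi(\tau)=e^{-l^2(\tau+3T)} .
\]
In this section, constants are independent of $\eps$, $N$, and $h$, and $C_0$ is also independent of $m$ and $T$. A term is $\cO(\eps^\infty)$ if it is $\cO(\eps^n)$ for every $n$. A subscript $n$ on a function of $x$ denotes its coefficient of $e^{inlx}$.

\subsection{A reference solution}

Let $\bar z=(\bar u,\bar v)$ solve \eqref{gal} with $\bar z=z^0+(0,2\xi\cos lx)$ at $\tau=-2T$. It has period $2\pi/l$ in $x$. Write $\zeta=\bar z-z^0$ and $J=DF(\bar z)-DF(z^0)$. Put $\tilde z_n=(\tilde u_n,\tilde v_n)=\zeta_n/\xi^n$ and $\tilde z=\sum_{n=1}^m\tilde z_nX^n$. We denote by $[\,\cdot\,]_n$ the coefficient of $X^n$ in a formal Taylor series.

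\begin{lemma}\label{ref}
On $[-2T,10T]$, we have $\|\zeta\|_s+\|J\|_s=\cO(\eps^\infty)$ and
\begin{equation}\label{decay}
\sum_{n\in\mathbb Z}\big(|\zeta_n|+|J_n|\big)\,\xi^{-\min\{|n|,m+1\}}\le C .
\end{equation}
For $1\le n\le m$ and $\tilde J_n:=[DF(z^0+\tilde z)]_n$, we have $J_n/\xi^n=\tilde J_n+\cO(\eps^\infty)$ and
\begin{equation}\label{ztri}
E\tilde z_n'=(nl^2E-n^2l^2)\tilde z_n+[F(z^0+\tilde z)]_n+\cO(\eps^\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf U$ and $\mathsf V$ be the running suprema of the $H^s$-norms of the two components of $\zeta$. Since $f_u(z^0)\le-c_*/2$, variation of constants gives
\begin{equation}\label{UV}
\mathsf U\le C_0\mathsf V+C(\mathsf U+\mathsf V)^2,\qquad
\mathsf V\le\mathsf V(-2T)+C_0T(\mathsf U+\mathsf V)+C(\mathsf U+\mathsf V)^2
\end{equation}
while these are small. By continuity, $\|\zeta\|_s\le Cl^se^{-l^2T}$.

We repeat the argument with a time-dependent weight, in the spirit of \cite{FT}. For a large constant $\Gamma$, consider the norm $\sum_n|w_n|(\Gamma\xi)^{-\min\{|n|,m+1\}}$. It is submultiplicative. The logarithmic derivative of the $n$-th weight is at most $n^2l^2$, so both heat flows are contractions. Replace $F$ and $DF$ with their Taylor polynomials of degree $14(m+1)$ at $z^0$. Since $\xi\ge e^{-13l^2T}$, the remainders are $\xi^{m+1}\cO(\eps^\infty)$ in $\cA$. Hence, \eqref{UV} holds in the new norm up to $\cO(\eps^\infty)$, with $\mathsf V(-2T)=2/\Gamma$. This proves \eqref{decay}.

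Finally, consider a product $\zeta_{n_1}\cdots\zeta_{n_j}$ in these Taylor polynomials whose indices sum to $n\in\{1,\dots,m\}$. If one index is negative, then $\sum|n_i|\ge n+2$. If one is zero, then the product contains the factor $\zeta_0=\cO(\eps^\infty)$. By \eqref{decay}, such products contribute $\xi^n\cO(\eps^\infty)$ in total. The products with positive indices give the stated formulae.
\end{proof}

\subsection{Two solutions on the graph}

\begin{lemma}\label{two}
There is a function $\Phi=(\phi,\chi)$ on $[-T,10T]$, even in $x$, such that $\|\Phi\|\le\eps^{-C}$, $\frac13\le\chi_m\le2$, $|\chi_m'|\le C$, and, for $0\le n\le m$,
\begin{equation}\label{lattice}
E\Phi_n'=\big(k^2E-n^2l^2+DF(z^0)\big)\Phi_n+S_n,\qquad S_n=\sum_{j\in\mathbb Z}J_{n-j}\Phi_j+\cO(\eps^{-C}\xi^{m+1}).
\end{equation}
\end{lemma}

\begin{proof}
We first find a solution $z=\bar z+(u^\sharp,v^\sharp)$ on the graph that is very close to $\bar z$. Let $n_0=\lfloor(c_*/(2\eps))^{1/2}\rfloor$ and $\nu=n_0^2+n_0$. Given $u^{\rm in}\in P_NH^s$ with $\|u^{\rm in}\|_s\le2\varrho_0$, we impose
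\[
u^\sharp(-2T)=u^{\rm in},\qquad Q_{n_0}v^\sharp(-2T)=0,\qquad P_{n_0}v^\sharp(10T)=0 .
\]
Use the norm $\|w\|_*=\sup_\tau e^{\nu(\tau+2T)}\|w\|_s$. In that norm, the Green's operators of $\eps\partial_\tau-\partial_x^2+c_*$ and $\partial_\tau-\partial_x^2$ are bounded by $C_0$ and $C_0/n_0$, respectively. The remaining term in the fast equation has Lipschitz constant $C_0\varrho_0$ in $u^\sharp$, and all other Lipschitz constants are at most $C_0$. For small $\varrho_0$, the Lyapunov--Perron map is hence a contraction on the set $\{\|u^\sharp\|_*\le3\varrho_0,\ \|v^\sharp\|_*\le n_0^{-1/2}\}$, in the norm $\|u^\sharp\|_*+n_0^{1/2}\|v^\sharp\|_*$.

The same estimates in $L^2$ show that $W(u^{\rm in}):=v^\sharp(-2T)$ is Lipschitz with respect to the $L^2$-norm. The map $q\mapsto W\big(h(\bar v(-2T)+q)-\bar u(-2T)\big)$ is therefore a continuous self-map of the closed ball of radius $n_0^{-1/2}$ in $P_{n_0}H^s$. By Brouwer's theorem, it has a fixed point. The corresponding solution $z=(u,v)$ starts on the graph, and it stays there because $\|v-v_*\|_s\le\varrho/2$. As $m\ge30$, we have $\|z-\bar z\|_s\le Ce^{-\nu T}\le\xi^{m+1}$ on $[-T,10T]$.

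On the graph, $v$ solves the reduced equation $v_\tau=v_{xx}+\mathsf g(v)$, where $\mathsf g(v)=P_Ng(h(v),v)$. The map $\mathsf g$ is bounded in $H^s$ and has Lipschitz constant $C_0(1+L)$ in $H^p$. For small $\iota>0$, we seek a second solution $v^\iota=v+\iota e^{-k^2\tau}\chi$ on $[-T,10T]$ from
\[
\chi=e_k+K\big[\iota^{-1}e^{k^2\tau}\big(\mathsf g(v^\iota)-\mathsf g(v)\big)\big],
\]
where $K$ is as in \eqref{K} and its argument is extended by zero. For small $T$, this is a contraction in $C([-T,10T];P_NH^p)$ on the closed set where $\|\chi-e_k\|_p\le\frac12\|e_k\|_p$ and $\|v^\iota-v\|_s\le\varrho/4$. To see that the second condition is preserved, fix $\eps$. After one iteration, $v^\iota-v$ is $\cO(\iota)$ in $H^p$ and bounded in $H^{s+1}$ uniformly in $\iota$. By interpolation, it tends to zero in $H^s$ as $\iota\to0$.

By invariance and uniqueness for the reduced equation, $z^\iota=(h(v^\iota),v^\iota)$ solves \eqref{gal}. Set $\Phi=\iota^{-1}e^{k^2\tau}(z^\iota-z)$. Then, $\|\Phi\|_p\le Ck^p$, and the bounds on $\chi_m$ and $\chi_m'$ follow by projecting the fixed point equation onto $e_k$. Moreover, $\Phi$ solves a linear equation whose coefficient is the average of $DF$ over the segment from $z$ to $z^\iota$. For small $\iota$, that average is $DF(\bar z)+\cO(\xi^{m+1})$ in $L^\infty$, which gives \eqref{lattice}.
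\end{proof}

\subsection{Reduction to a triangular system}

Let $y=\phi_0-\ell_\eps'(v^0)\chi_0$. Differentiating the invariance relation $f(\ell_\eps,v)=\eps\ell_\eps'g(\ell_\eps,v)$ with respect to $v$ and using \eqref{lattice}, we find
\begin{equation}\label{yeq}
\eps y'=\big(\eps k^2-c(\tau)\big)y+(1,-\eps\ell_\eps')\,S_0,\qquad c=-f_u(z^0)+\eps\ell_\eps'g_u(z^0).
\end{equation}
Put $\mathsf a(\tau)=\eps(m^2+m)l^2-c(\tau)$. By \eqref{rate}, $\mathsf a'\ge|\kappa|/2$, and $\mathsf a$ has a zero $\tau_c=\cO(\sqrt\eps)$.

\begin{lemma}\label{weights}
For $|\tau|\le T/2$ and $|n|\le m$, we have $|\Phi_n|\le\eps^{-C}\xi^{m-|n|}$.
\end{lemma}

\begin{proof}
On $[-T,10T]$, define the weights
\[
w_n=\max\big\{\xi^{(m-|n|)_+},\ e^{-10ml^2(\tau+T)},\ e^{ml^2(\tau-10T)}\big\}.
\]
They equal $1$ at both ends and $\xi^{(m-|n|)_+}$ for $|\tau|\le T/2$. They also satisfy
\[
-10ml^2\le w_n'/w_n\le ml^2,\qquad \xi^{\min\{|n-j|,m+1\}}w_j\le w_n .
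\]
Let $M_0=\sup|y|/w_0$. Let $M_1$ be the largest of the suprema of $|\chi_n|/w_n$ for $0\le n<m$ and of $|\phi_n|/w_n$ for $0<n<m$. By \eqref{decay} and $J_0=\cO(\eps^\infty)$,
\[
|S_n|/w_n\le\eps^{-C}+C(M_0+M_1),\qquad|S_0|/w_0\le\eps^{-C}+CM_1+\eps M_0 .
\]

For $0\le n<m$, the growth rate $k^2-n^2l^2-w_n'/w_n$ of $\chi_n/w_n$ is at least $l^2$, and we integrate backward from $10T$. For $0<n<m$, the growth rate of $\phi_n/w_n$ is at most $-l^2/(2\eps)$, and we integrate forward from $-T$. Since $l^{-2}\le C\eps$, this gives
\[
M_1\le\eps^{-C}+C\eps(M_0+M_1).
\]
In the equation for $y/w_0$, the coefficient is $\eps k^2-c-\eps w_0'/w_0$. It equals $\mathsf a$ for $|\tau|\le T/2$, and it differs from $\mathsf a$ by at most $9c_*/m$ elsewhere. By the choice of $m$, its quotient by $\tau-\tau_c$ is at least $|\kappa|/4$. We integrate from each end towards $\tau_c$. The propagator is then at most $e^{-|\kappa|(\tau-\sigma)^2/(8\eps)}$, and so
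\[
M_0\le\eps^{-C}+C\eps^{-1/2}(M_1+\eps M_0).
\]
The two inequalities imply that $M_0+M_1\le\eps^{-C}$.
\end{proof}

Set $\tilde\Phi_n=(\tilde\phi_n,\tilde\chi_n)=\Phi_n/\xi^{m-n}$ and $\tilde y=y/\xi^m$. For $|\tau|\le T/2$, these functions are $\cO(\eps^{-C})$. By Lemmas~\ref{ref} and~\ref{weights}, the terms in $S_n$ sum to $\xi^{m-n}\cO(\eps^\infty)$, except for those with $n<j\le m$ and, if $n=0$, their mirror images. Hence,
\begin{align}
E\tilde\Phi_n'&=\big((m^2+m-n)l^2E-n^2l^2+DF(z^0)\big)\tilde\Phi_n+\sum_{i=1}^{m-n}\tilde J_i\tilde\Phi_{n+i}+\cO(\eps^\infty)\quad(1\le n\le m),\label{ptri}\\
\eps\tilde y'&=\mathsf a\tilde y+\Sigma+\cO(\eps^\infty),\qquad\Sigma=2\,(1,-\eps\ell_\eps')\sum_{i=1}^m\tilde J_i\tilde\Phi_i .\label{ytri}
\end{align}

\subsection{Proof of Theorem~\ref{B}}

We claim that $\Sigma$ has constant sign and satisfies $|\Sigma|\ge\eps^C$ on an interval $[-T',T']$ that is independent of $\eps$. Granting the claim, multiply \eqref{ytri} by $\mathcal G=\exp(-\eps^{-1}\int_{\tau_c}^\tau\mathsf a)$ and integrate:
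\[
\eps\big[\mathcal G\tilde y\big]_{-T'}^{T'}=\int_{-T'}^{T'}\mathcal G\,\big(\Sigma+\cO(\eps^\infty)\big)\,d\tau .
\]
The left-hand side is exponentially small, whereas the right-hand side is at least $\eps^{C+1}$ in modulus. This contradiction proves the theorem.

To prove the claim, we solve \eqref{ztri} upward from $n=1$ and \eqref{ptri} downward from $n=m$. The first step gives $\tilde u_1=\cO(\eps)$ and $\tilde\phi_m=\cO(\eps)$. It also gives $\tilde v_1'=g_v(z^0)\tilde v_1+\cO(\eps)$, with $\tilde v_1(-2T)=1$. Thus, like $\chi_m$, the function $\tilde v_1$ is uniformly Lipschitz and lies in $[\frac13,2]$.

Each further step is a system for a polynomially bounded pair $(x_1,x_2)$ of the form
\[
\eps x_1'=-n^2l^2x_1+\cO(|x|)+F_1,\qquad x_2'=\lambda x_2+\cO(|x|)+F_2,\qquad|\lambda|\ge l^2 .
\]
Integrate each equation in its stable direction, slightly shrinking the interval, and iterate. Each iteration gains a factor $\eps$ on the terms $\cO(|x|)$. On any smaller interval, we obtain $|x|\le C\eps\sup(|F_1|+|F_2|)+\cO(\eps^\infty)$. If, in addition, $F_2=\cO(\eps^\infty)$ and $F_1=l^{-q}(\mathsf F+o(1))$, with $\mathsf F$ uniformly bounded and Lipschitz, then $n^2l^2x_1=l^{-q}(\mathsf F+o(1))$. The last statement also applies to $\tilde u_1$ and $\tilde\phi_m$, with the forcing terms $f_v\tilde v_1$ and $f_v\chi_m$. All estimates below hold for $|\tau|\le T/4$.

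\emph{Case (N1).} We obtain $\tilde z_n=\cO(\eps)$ for $n\ge2$ and $\tilde\Phi_n=\cO(\eps)$ for $1\le n<m$. Therefore,
\[
\Sigma=\frac2{m!}\,\partial_v^{m+1}f(z^0)\,\tilde v_1^m\chi_m+\cO(\eps),
\]
and the claim follows.

\emph{Case (N2).} Here, $F_2=\cO(\eps^\infty)$ at every step, and only the $(1,1)$-entry of $\tilde J_i$ is non-zero. Let $b$ be the leading coefficient of $\mathsf P$, and put $\varsigma=l^{-2/(d-1)}$. Induction gives
\[
\tilde u_n=\varsigma^{nd-1}\big(U_n+o(1)\big),\qquad
(\tilde J_i)_{11}=l^2\varsigma^{id}\big(W_i+o(1)\big),\qquad
\tilde\phi_n=l^{-2}\varsigma^{(m-n)d}\big(\Psi_n+o(1)\big).
\]
Indeed, $[\tilde u^j]_n=\cO(\varsigma^{nd-j})$, so only the top power in $\mathsf P$ contributes to leading order. With $U=\sum U_nX^n$, the coefficients are determined by
\begin{gather*}
U_1=-\tilde v_1,\qquad n^2U_n=b\,[U^d]_n\ \ (n\ge2),\qquad W_i=db\,[U^{d-1}]_i,\\
m^2\Psi_m=-\chi_m,\qquad n^2\Psi_n=\sum_{i=1}^{m-n}W_i\Psi_{n+i}\ \ (1\le n<m).
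\end{gather*}
There is no cancellation in these recursions. To see that, let $\Omega=bU_1^{d-1}$. By induction, $U_{1+j}/U_1$, $W_j$, and $\Psi_{m-j}/\Psi_m$ vanish unless $d-1$ divides $j$. If it does, each is a positive constant times $\Omega^{j/(d-1)}$. Since $d-1$ divides $m$, there is a constant $C_m>0$ with
\[
\Sigma=2\varsigma^{md}\Big(\sum_{i=1}^mW_i\Psi_i+o(1)\Big)=\varsigma^{md}\big(-C_m\Omega^{m/(d-1)}\chi_m+o(1)\big).
\]
This proves the claim. \qed

\section{The double singular limit near the fold}

\subsection{Preliminary estimates}

In \eqref{fold}, we normalise time by $\tau=-\langle v\rangle\in[-\frac14,0]$, and we write $R=\eps^{4/3}$. The homogeneous Riccati equation has the solution $u^0=\eps^{1/3}(\mathrm{Ai}'/\mathrm{Ai})(\eps^{-2/3}|\tau|)$. For $t\ge0$, the function $(\mathrm{Ai}'/\mathrm{Ai})(t)$ is negative and equals $-\sqrt t+\cO(1/(1+t))$. Hence, $u^0\le-\eps^{1/3}/C$, and
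\begin{equation}\label{airy}
\cE(\tau,\sigma):=\exp\Big(\frac2\eps\int_\sigma^\tau u^0\Big)=\eps^{\cO(1)}\exp\Big(-\frac4{3\eps}\big(|\sigma|^{3/2}-|\tau|^{3/2}\big)\Big).
\end{equation}
For $v=-\tau+\zeta$ and $u=u^0+w$, the fast equation becomes
\begin{equation}\label{weq}
\eps w_\tau=w_{xx}+2u^0w+P_Nw^2-\zeta .
\end{equation}
Let $\zeta$ be any continuous forcing with zero mean and $\|\zeta\|\le2R$, and let $w=0$ initially. Then,
\begin{equation}\label{wsmall}
\|w\|_{\cA}\le CR .
\end{equation}
Indeed, the response to $\zeta$ is at most $2R\int_0^\infty(\sum_{j\ne0}e^{-2j^2t})^{1/2}dt$, and the response to $w^2$ is at most $C\eps^{-1/3}\sup\|w\|_\cA^2$. In particular, $-1\le u^0+w\le0$. As $R\le\eps$, a potential of size $CR$ changes the bound $\cE$ for the linear propagator by at most a constant factor, both in $L^2$ and in $\cA$.

\subsection{Proof of Theorem~\ref{C}}

\emph{(i)} With $\omega$ as in Section~\ref{sec:A}, let $\pi(\zeta)=R\,\omega(\|\zeta\|/R)\,\zeta/\|\zeta\|$. This map is smooth and uniformly Lipschitz, and it is the identity for $\|\zeta\|\le R$. Given $v=-\tau+\zeta\in\cT$, solve \eqref{weq} for $\sigma\in[-\frac14,\tau]$, with zero initial value and forcing $\pi(e^{(\sigma-\tau)\partial_x^2}\zeta)$. Set $h(v)=u^0(\tau)+w(\tau)$. All points of one orbit of $v$ produce the same forcing, and $\pi$ has no effect inside $\cT$. Thus, $h$ is a slow graph. By \eqref{airy}, its slope is at most
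\[
\frac C\eps\sup_{\sigma\le\tau}\cE(\tau,\sigma)e^{N^2(\tau-\sigma)}
\le\eps^{-C}\exp\int_0^\infty\Big(N^2-\frac{2\sqrt t}\eps\Big)_+dt=\eps^{-C}e^{\eps^2N^6/12}.
\]

\emph{(ii)} Let $h$ be a slow graph with finite slope $L$. Fix a large integer $m$, on which constants may depend, and set
\[
l=\Big\lfloor\frac{\min\{N,N_\eps\}}m\Big\rfloor,\qquad k=ml,\qquad S=\eps^2k^4,\qquad Y=\eps^2k^6 .
\]
Then, $\eps^{2/3}/C\le S\le1/16$. On $[-4S,0]$, take $v=-\tau-2\xi\cos lx$, where $\xi=\frac14Re^{-l^2(\tau+4S)}\ge\frac14Re^{-4Y/m^2}$. Let $u=h(v)$, and let $\bar u=u^0+w$, where $w$ solves \eqref{weq} for the same $v$ with $w(-4S)=0$. Since $u+\bar u\le u^0+CR$, an energy estimate gives
\[
\|u-\bar u\|\le C\cE(\tau,-4S)^{1/2}\le\eps^{-C}e^{-4Y}\qquad\text{on }[-S,0].
\]
For small $\iota>0$, put $u^\iota=h(v-2\iota e^{-k^2\tau}\cos kx)$ and $\phi=\iota^{-1}e^{k^2\tau}(u^\iota-u)$. Then, $\|\phi\|\le\sqrt2L$ and
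\[
\eps\phi_\tau=\phi_{xx}+\eps k^2\phi+P_N\big((2\bar u+\mathsf e)\phi\big)+2\cos kx ,
\]
where $\mathsf e=u+u^\iota-2\bar u$ satisfies $\|\mathsf e\|\le\eps^{-C}e^{-4Y}$ on $[-S,0]$.

Let $\psi$ solve the adjoint equation $-\eps\psi_\tau=\psi_{xx}+\eps k^2\psi+2P_N(\bar u\psi)$ with $\psi(0)=1$. By \eqref{airy} and \eqref{wsmall},
\[
\|\psi(-St)\|_\cA\le\eps^{-C}\exp\big(Y(t-\tfrac43t^{3/2})\big).
\]
The function $t-\frac43t^{3/2}$ is negative at $t=1$ and has its maximum $\frac1{12}$ at $t=\frac14$. Hence,
\begin{equation}\label{pair}
2\int_{-S}^0\hat\psi_k\,d\tau=\eps\big[\langle\phi,\psi\rangle\big]_{-S}^0-\int_{-S}^0\langle\mathsf e\phi,\psi\rangle\,d\tau\le\eps^{-C}L .
\end{equation}

By iteration of the variation of constants formula, all Fourier coefficients of $w$ and $\psi$ are non-negative. We may therefore discard terms, and find
\begin{gather*}
\eps\hat w_l'\ge-(l^2+2)\hat w_l+\xi,\qquad \hat\psi_0\ge\cE(0,\tau)e^{k^2|\tau|},\\
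-\eps\hat\psi_{nl}'\ge-(k^2+2)\hat\psi_{nl}+2\hat w_l\hat\psi_{(n-1)l}\qquad(1\le n\le m).
\end{gather*}
The first inequality gives $\hat w_l\ge\eps^Ce^{-4Y/m^2}$ on $[-S,0]$. Let $I_0,\dots,I_m\subset[-S,0]$ be consecutive intervals of length $\eps/k^2$, running backward from $-S/4$. The second inequality gives $\hat\psi_0\ge\eps^Ce^{Y/12}$ on $I_0$. By the third and induction, $\hat\psi_{nl}\ge\eps^Ce^{Y/12-4nY/m^2}$ on $I_n$. With $n=m$, \eqref{pair} yields $L\ge\eps^Ce^{(1/12-4/m)Y}$. Since $m$ is arbitrary and $k/\min\{N,N_\eps\}\to1$ uniformly, (ii) follows.

\emph{(iii)} We fix $\eps$ and use a simpler version of the construction in Section~\ref{sec:A}. Constants $C_\eps$ depend only on $\eps$. Let $\xi_k$, $a_k$, and $\sigma_k$ be as there, with $R_k$ replaced by $R$, and put $\theta_k=a_k/\xi_k$, with $\theta_k=1$ if $\alpha_k=0$. Let $k_1=k_1(\eps)$ be large. For $N\le k_1$, we use the graphs from (i). For $N>k_1$, let $w_{k_1}$ solve \eqref{weq} on $[-\frac14,0]$ with zero initial value and forcing $\pi(\sum_{j\le k_1}\xi_je_j)$. For $k_1<k\le N$, set $w_k=w_{k-1}+a_k\phi_k$, where
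\[
\phi_k=G\big[P_N\big((2\theta_kw_{k-1}+a_k\phi_k)\phi_k\big)-e_k\big].
\]
Here, $G$ inverts $\eps\partial_\tau-\partial_x^2-\eps k^2-2u^0$ on $[-\frac14,0]$. It integrates the modes with $j^2\ge\eps k^2$ forward and the others backward.

Use the norm $\|\phi\|_*=\sup_\tau\|\phi\|_\cA/\cE(\tau,-\frac14)$, which dominates $\sup_\tau\|\phi\|_\cA$. The operator $G$ has norm at most $1/\eps$, and $\|Ge_k\|_*\le C_\eps k^{-2}$. As long as $\|w_{k-1}\|_\cA\le CR$, the equation for $\phi_k$ is a contraction on the unit ball, with constant $CR/\eps=C\eps^{1/3}$. Thus, $\|\phi_k\|_*\le C_\eps k^{-2}$. For large $k_1$, the increments $a_k\phi_k$ sum to at most $R$ in $\cA$, which closes the induction.

We define $h_N(-\tau+\sum\xi_ke_k)=u^0+w_N$, where $w_\infty=\lim w_k$. Inside $\cT$, we have $a_k=\xi_k$ and $\theta_k=1$, and the equations for $\xi_k\phi_k$ telescope to \eqref{weq}. Hence, $h_N$ is a slow graph.

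To bound the slope, fix $l$ and let $\Theta_k=\sup e^{l^2\tau}\|\partial_{\alpha_l}w_k\|_\cA$. If $l\le k_1$, then $\Theta_{k_1}\le C_\eps$. If $l>k_1$, then $\|\partial_{\alpha_l}\phi_l\|_*\le C_\eps l^{-2}/|\alpha_l|$, and so $\Theta_l\le C_\eps l^{-2}$. For $k>\max\{l,k_1\}$, the factor $\theta_k$ vanishes when $\tau\le\sigma_k-k^{-2}$. Therefore, $\|\partial_{\alpha_l}\phi_k\|_*\le C_\eps k^{-2}\Theta_{k-1}e^{-l^2\sigma_k}$, and \eqref{hart} gives $\Theta_k\le(1+C_\eps k^{-2})\Theta_{k-1}$. We conclude that $\|\partial_{\xi_l}h_N\|\le C_\eps l^{-2}$ for all $l$ and $N$. These bounds are square-summable, so the slopes are bounded.

Finally, for fixed $k\ge k_1$ and $N\ge k$, the function $w_k$ depends on $N$ only through the projection $P_N$ in finitely many uniform contractions. As $P_N\to1$ strongly on $\cA$, it converges for $N\to\infty$. The tails $w_N-w_k$ are at most $C_\eps/k$, uniformly in $N$. Hence, $h_N(P_Nv)\to h_\infty(v)$. \qed

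\section{Conclusions and outlook}

For \eqref{pde}, the spectrum of the layer problem does not decide whether the critical manifold persists. What matters is the direction in which that spectrum moves under the reduced flow. When it moves away from the imaginary axis, $u$ can be slaved exactly to the whole of $v$, although no spectral gap separates the two. When it moves towards the axis, this is generically impossible with uniform bounds. In that case, the restriction to $\cO(\eps^{-1/2})$ modes in \cite{HK,EHK} reflects a real obstruction.

Theorem~\ref{C} answers the question from \cite{EHKPPZ} for the normal form and for graphs over $\cT$. The answer lies between the two alternatives proposed there. The Galerkin manifolds need not diverge for fixed $\eps$, but no choice of them has a limit that is Lipschitz uniformly in $\eps$. We have followed these manifolds only as far as $\langle v\rangle=0$. The lower bound is inherited by any continuation of them past the fold.

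Theorems~\ref{A} and~\ref{B} are local, and they concern scalar $u$ and $v$ in one space dimension. We have not optimised the Sobolev index in Theorem~\ref{A}, nor studied higher smoothness. We do not know whether the non-degeneracy assumption in Theorem~\ref{B} can be dropped. The case $\kappa=0$, and equilibria of the reduced flow, are not covered. In higher space dimensions, the identity in \eqref{comm} remains valid, but our inversion of the parametrisation uses the growing gaps between the eigenvalues $k^2$ and would have to be replaced.

\end{document}
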